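\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[theo]{Remark}}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}
\newcommand{\mas}{\mathop{\rm Mas}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Sharp lower bounds in real enumerative geometry\\ when the real locus is a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords : Welschinger invariant, real del Pezzo surface, symplectic field theory, closed geodesic.}
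\footnotetext{AMS Classification : 14N10, 14P25, 53D42, 53D45.}}

{\bf Abstract :}

Welschinger's invariants bound from below the number of real rational $J$-holomorphic curves through a real configuration of points. We prove that all these bounds are sharp on the real del Pezzo surfaces whose real locus is a torus. This holds in every homology class and for every distribution of the configuration into real points and complex conjugate pairs. The almost complex structures which attain the bounds have two nested necks. One surrounds the torus, and the other surrounds the hyperbolic surface obtained by blowing up the real points.

\section*{Introduction}

Consider a closed real symplectic $4$-manifold $(X,\omega,c_X)$ with connected real locus $\R X$, and a class $d\in H_2(X;\Z)$ with $c_1(X)d>0$. Fix a configuration $x$ of $r$ real points and $s$ pairs of conjugate points, where $r+2s=c_1(X)d-1$. We write $\R{\cal J}_\omega$ for the space of {\it real} tame almost complex structures, those for which $c_X$ is antiholomorphic. For generic $J\in\R{\cal J}_\omega$, the rational $J$-holomorphic curves of class $d$ through $x$ are nodal, and their number is a Gromov--Witten invariant $N_d$. The number $R_d(x,J)$ of real ones depends on $J$. The {\it mass} $m(C)$ of such a real curve is its number of isolated real nodes. Welschinger \cite{W1} discovered that $\chi^d_r=\sum_C(-1)^{m(C)}$ depends only on $d$ and $r$. Hence
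$$|\chi^d_r|\leq R_d(x,J)\leq N_d.$$
He asked whether the lower bound is sharp, see \cite[\S 2.1]{W1} and \cite[\S 1.2]{W3}.

The closest earlier work is \cite{W2}, where Welschinger gives a positive answer when {\it at most one} point is real. There the real locus is a torus, a sphere or, under some restrictions, a projective plane. With many real points, sharpness was obtained for plane cubics \cite{DK} and, by Rey, for plane quartics through eleven real points (see \cite{BIMS}). We remove the restriction on $r$ for the del Pezzo surfaces whose real locus is a torus (see Theorem \ref{theomain} and Corollary \ref{cormain}) :

\begin{theo}
\label{theointro}
Let $(X,c_X)$ be a real del Pezzo surface whose real locus is a torus, and let $\omega$ be a K\"ahler form with $c_X^*\omega=-\omega$. For every class $d$ with $c_1(X)d>0$ and every real configuration $x$ of $c_1(X)d-1$ points, $r$ of which are real,
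$$\min_J R_d(x,J)=\chi^d_r,$$
where $J$ runs over the generic elements of $\R{\cal J}_\omega$.
\end{theo}

So on these surfaces no better lower bound can hold for all generic $J$, whatever the class and the configuration. This does not settle Welschinger's question in general. We do not treat the other real symplectic $4$-manifolds, nor the upper bound $N_d$, and we do not claim that the minimum is attained by an integrable structure.

As in \cite{W2}, we stretch the neck around the real locus. When $r=1$, this reduces the real component of each curve to a cylinder, whose sign is known. For larger $r$ the real component has up to $r+1$ ends, and stretching no longer determines its sign. We therefore blow up the real points and stretch a second neck, around the new real locus, which is hyperbolic. Near this surface the curves consist of cylinders over one-sided geodesics, and it remains to control how many of these cylinders occur.

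For this purpose we place all the real points on a closed geodesic of the torus which has a very large Morse index. We then count intersections with the holomorphic cylinders over this geodesic and over a parallel one. The asymptotic geodesics of the real component cross these two at most $r+1$ times. The crossings of an oscillating geodesic are bounded by its Morse index. Those of a geodesic which winds around the torus are bounded thanks to a suitable position of the conjugate points. The real points use up $r$ intersections, and the last one leaves room for a single one-sided cylinder.

Several ingredients come from elsewhere. The position of the conjugate points is modelled on the floor decompositions of Brugall\'e and Mikhalkin \cite{BM}. The length estimate in Lemma \ref{lemmalength} follows Cieliebak and Latschev \cite{CL}. The link between crossings and Morse indices is Sturm's theory, which Angenent \cite{Ang} applied to closed geodesics on surfaces.

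Section \ref{sectprelim} collects what we need about punctured curves. In Section \ref{sectdP} we state the results, choose a model of the surface and prove the inequality which takes care of the conjugate points. Section \ref{sectproof} contains the construction of the two necks and the proof of the theorem.

\tableofcontents

\section{Punctured curves near the real locus}
\label{sectprelim}

\subsection{Cotangent bundles}

Let $(L,g)$ be a closed Riemannian surface. We equip $T^*L$ with the Liouville form $\lambda=p\,dq$, the symplectic form $d\lambda$ and the involution $c(q,p)=(q,-p)$. Fix a smooth positive function $\rho$ on $\R_+$, equal to $1$ near $0$ and to the identity on $[1,+\infty[$. The metric and its Levi-Civita connection give vertical and horizontal lifts of each tangent vector $\xi$ of $L$, and we set
$$J_g(\xi^{\rm vert})=\rho(|p|)^{-1}\xi^{\rm hor}.$$
This structure is real, compatible with $d\lambda$, and cylindrical on $\{|p|\geq1\}$. The closed Reeb orbits are the lifts of the oriented closed geodesics. None of them is invariant under $c$, which reverses the direction of geodesics. Each closed geodesic $\gamma$ gives a real $J_g$-holomorphic cylinder
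$$Z_\gamma=\{(\gamma(\theta),\sigma\, g(\dot\gamma(\theta),\cdot))\ |\ \sigma\in\R,\ \theta\in S^1\}.$$
Closed geodesics are not assumed to be primitive. We write $\ell(\gamma)$ for the length of $\gamma$, $\ind(\gamma)$ for its Morse index and $\gamma^k$ for its $k$-th iterate.

\begin{lemma}
\label{lemmalength}
Let $v:\R\times S^1\to T^*L$ be a $J_g$-holomorphic cylinder of finite energy such that $v(-\sigma,\theta)=c(v(\sigma,\theta))$. Assume that it is asymptotic at $+\infty$ to a geodesic $\gamma$ of minimal length in its free homotopy class. Then $p\circ v$ vanishes only for $\sigma=0$, and its derivative in $\sigma$ does not vanish there.
\end{lemma}

{\bf Proof:}

Put $a=|p|$ and $\alpha=\lambda/a$. Off the zero section, the forms $da\wedge\alpha$ and $d\alpha$ are non-negative on complex lines. The second one vanishes only on the line spanned by the radial and geodesic vector fields. Let $\tau$ be a smooth non-decreasing function, equal to $0$ near $0$ and to $1$ on $[1,+\infty[$. Stokes' formula for $\tau(a/\epsilon)\alpha$ reads
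$$\ell(\gamma)=\int_{\sigma\geq0}\epsilon^{-1}\tau'(a/\epsilon)\,v^*(da\wedge\alpha)+\int_{\sigma\geq0}\tau(a/\epsilon)\,v^*d\alpha .$$
Let $\beta(\theta)=v(0,\theta)$. Near $\sigma=0$, the Cauchy--Riemann equation gives $p=\sigma g(\dot\beta,\cdot)+O(\sigma^2)$ and $v^*(da\wedge\alpha)=|\nabla(a\circ v)|^2d\sigma\wedge d\theta$. Substitute $\sigma=\epsilon\sigma'$ and apply Fatou's lemma. The lower limit of the first integral as $\epsilon\to0$ is then at least $\ell(\beta)$, and $\ell(\beta)\geq\ell(\gamma)$.

Hence $v^*d\alpha=0$, so that $v$ covers the cylinder over the primitive geodesic underlying $\gamma$. A proper holomorphic map between cylinders is an unbranched covering, and the result follows. $\square$

\subsection{Neck stretching}
\label{subsectneck}

Let $(X,\omega,c_X)$ be a closed real symplectic $4$-manifold with real locus $L$. Let $g$ be a metric on $L$ whose closed geodesics are non-degenerate. We identify a neighborhood $U$ of $L$ equivariantly with a disc bundle in $T^*L$, and we use real tame structures which are cylindrical near $\partial U$, modelled on the end of $J_g$. Inserting a neck of any finite length along $\partial U$ gives again a real tame structure. A neck of infinite length gives a structure on $X\setminus L$ with a negative cylindrical end.\\

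{\bf Compactness} (see \cite{BEHWZ,CM1}). Let $f_n$ be $J_n$-holomorphic spheres in a fixed homology class, where the length of the neck tends to infinity and $J_n$ converges elsewhere. Then a subsequence converges to a holomorphic building of genus zero. We call {\it top components} its non-constant components in $X\setminus L$. They are punctured spheres, possibly without punctures, asymptotic to closed geodesics.

Choose a level of the neck at a large fixed distance from its outer boundary. For $n$ large, its preimage under $f_n$ consists of one circle for each end of a top component, and this circle is mapped close to the corresponding orbit. The connected components of the preimage of the inner side of this level will be called the {\it inner pieces}. They converge to the connected parts of the building which lie below the top level.

We shall use this description also when a second neck, lying inside the first one, is stretched at the same time. The ratio of the two lengths plays no role in the compactness theorem, whose proof uses only the energy bound and the fact that $J_n$ is cylindrical on the necks and converges elsewhere.\\

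{\bf Indices.} Over $U$, the cotangent fibers trivialize the square of the determinant of $TX$. This defines the Maslov index $\mas(u)$ of a compact surface with boundary in $U$, and of a punctured curve in $X\setminus L$. It is additive, vanishes for surfaces contained in $U$, and equals $2c_1(X)[u]$ for closed ones. Its parity is that of the number of boundary curves, or ends, which project to one-sided loops of $L$.

Given a finite invariant set $Q\subset X\setminus U$, we put
$$\mu(u)=\mas(u)-2\,\#(Q\cap{\rm Im}\,u).$$
Let $O$ be an invariant open set, away from $L$ and from the necks. Take a generic real structure among those which are prescribed outside $O$. Then every simple punctured sphere $v$ which meets $O$, with asymptotic geodesics $\eta_1,\dots,\eta_l$, satisfies
\begin{equation}
\label{eqindex}
\mu(v)+l-2-\sum_{i=1}^l\ind(\eta_i)\geq0 .
\end{equation}
Indeed, the left hand side is the Fredholm index of $v$ with its point constraints \cite{CM2}, and it is twice the real index when $v$ is real. For transversality we refer to \cite{Wendl}, and to \cite[\S 1]{W1} and \cite{W2} in the real setting.

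Any non-constant punctured sphere $u$ is a cover, of some degree $k\geq1$, of a simple one $v$. If $u$ has $l'$ ends and $v$ has $l$ ends, the definition of $\mu$ and the Riemann--Hurwitz formula give
\begin{equation}
\label{eqcover}
\mu(u)\geq k\mu(v)\qquad\text{and}\qquad l'\geq k(l-2)+2 .
\end{equation}

{\bf Parity.} Let $f:S^2\to X$ be a pseudo-holomorphic immersion, equivariant for the reflection in the equator. A slightly shrunk hemisphere has a well defined intersection number with $L$ modulo two, which we call the {\it parity} of $f$. It is constant under deformation of such immersions. For a nodal curve it is the parity of the mass.

\subsection{Real symplectic surfaces}

\begin{lemma}
\label{lemmastraight}
Let $\Sigma_1,\dots,\Sigma_k$ be embedded real symplectic surfaces in $X$ whose real loci are simple closed geodesics $\gamma_1,\dots,\gamma_k$. Assume that they meet each other only at real points, transversally and positively, without triple points. Then they can be deformed through such families, in an arbitrarily small neighborhood of $L$, until each $\Sigma_i$ coincides with $Z_{\gamma_i}$ near $L$.
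\end{lemma}

{\bf Proof:}

Near $L$, parametrize $\Sigma_i$ by $(q_i(\sigma,\theta),p_i(\sigma,\theta))$, with $q_i$ even and $p_i$ odd in $\sigma$, and $q_i(0,\theta)=\gamma_i(\theta)$. Put $a_i=\partial_\sigma p_i|_{\sigma=0}$. Since $\Sigma_i$ is symplectic, we may assume that $a_i(\dot\gamma_i)>0$. As $\delta$ goes from $1$ to $0$, the maps $(q_i(\delta\sigma,\theta),\delta^{-1}p_i(\delta\sigma,\theta))$ join $\Sigma_i$ smoothly to $(\gamma_i(\theta),\sigma a_i(\theta))$.

At a crossing point, positivity means that the $2\times2$ matrix $(a_i(\dot\gamma_j))$ has positive determinant. The matrices with positive diagonal and positive determinant form a connected set, and the condition $a_i(\dot\gamma_i)>0$ is convex. So we can go on deforming $a_i$ to $g(\dot\gamma_i,\cdot)$, keeping these conditions.

We obtain smooth families $\phi_i^\tau$, $\tau\in[0,1]$, which do not depend on $\tau$ along $\sigma=0$. For $|\sigma|\leq\sigma_0$ small they are real symplectic embeddings. By transversality, there is $\kappa>0$ such that
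$${\rm dist}\big(\phi_i^\tau(\sigma,\theta),\phi_j^\tau(\sigma',\theta')\big)\geq\kappa(|\sigma|+|\sigma'|)\qquad\text{for }i\neq j.$$
Replace $\tau$ by a function $\tau(|\sigma|)$, equal to $1$ near $0$ and to $0$ near $\sigma_0$, with $|\sigma\tau'|\leq\epsilon$. This changes the tangent planes by $O(\epsilon)$, so the surfaces remain embedded and symplectic.

Suppose that two of them meet off $L$. Then $|\sigma|$ and $|\sigma'|$ are both comparable to $|p|$, and the two values of $\tau$ differ by $O(\epsilon)$. Making them equal moves one of the points by $O(\epsilon|\sigma|)$, which contradicts the above inequality for small $\epsilon$. Multiplying $\tau(|\sigma|)$ by a constant in $[0,1]$ gives the required deformation. $\square$

\section{Real del Pezzo surfaces whose real locus is a torus}
\label{sectdP}

\subsection{Statements of the results}

The real del Pezzo surfaces whose real locus is a torus are the hyperboloid $\C P^1\times\C P^1$ and its blow-ups at one, two or three pairs of conjugate points in general position. They form one deformation class in each of the degrees $8$, $6$, $4$ and $2$, see \cite[\S 17.3]{DIK}.

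\begin{theo}
\label{theomain}
Let $(X,c_X)$ be such a surface, with a K\"ahler form $\omega$ satisfying $c_X^*\omega=-\omega$. Let $d\in H_2(X;\Z)$ satisfy $c_1(X)d>0$, and let $x$ be a real configuration of $c_1(X)d-1$ distinct points. Then there is a generic $J\in\R{\cal J}_\omega$ for which every real rational $J$-holomorphic curve of class $d$ through $x$ has even mass.
\end{theo}

\begin{cor}
\label{cormain}
If $x$ contains $r$ real points, then $\chi^d_r$ is non-negative, and it is the least value of $R_d(x,J)$ for generic $J\in\R{\cal J}_\omega$. $\square$
\end{cor}

{\bf Example:}

In bidegree $(3,3)$ on the hyperboloid, the invariants for $r=1,3,\dots,11$ are $46$, $78$, $158$, $318$, $606$ and $1086$, see \cite{CZ,Ng}. The first of these bounds is sharp by \cite{W2}. Corollary \ref{cormain} shows that all six are.\\

If $(c_X)_*d\neq-d$, there is no real curve and nothing to prove. We assume from now on that $(c_X)_*d=-d$. Conjugate exceptional curves then have the same coefficient in $d$, so that $c_1(X)d$ is even and {\it $r$ is odd}. Equivariant Hamiltonian diffeomorphisms act transitively on the configurations with given $r$ and $s$. It is therefore enough to prove Theorem \ref{theomain} for one such configuration.

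\subsection{A model of the surface and of the conjugate points}
\label{subsectmodel}

Let $8-2e$ be the degree of $X$, so that $0\leq e\leq3$. Let $Y$ be the blow-up of $\C P^1\times\C P^1$, with coordinates $(\zeta,w)$, at $e$ general points $(\zeta_i,y_i)$. Denote by $F$ the fiber $\{\zeta=0\}$. The surface $Y$ is del Pezzo of degree at least five, and each of its $(-1)$-curves meets $F$ at most once. Hence $-K_Y-F$ is nef, and so it has no base point. It defines a morphism
$$\psi:Y\to\C P^N .$$
Since $(-K_Y-F)^2=4-e>0$ and $(-K_Y-F)F=2$, this morphism contracts only finitely many curves, and $F$ is not one of them. We fix distinct complex numbers $a_1,\dots,a_s$ of modulus $4$ such that each point $(0,a_j)$ is isolated in its fiber of $\psi$.

Now equip $\C P^1\times\C P^1$ with coordinates $(z,w)$ and the real structure $(z,w)\mapsto(1/\bar z,1/\bar w)$. For a large integer $t$, let $X_t$ be its blow-up at the points $(t^{s+1}\zeta_i,y_i)$ and at their conjugates. For a general choice of the $(\zeta_i,y_i)$, all these surfaces are del Pezzo. The real locus $L=\{|z|=|w|=1\}$ of $X_t$ is a deformation retract of
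$$W=\{\tfrac12\leq|z|\leq2,\ \tfrac12\leq|w|\leq2\}\subset X_t .$$

Choose points $(z_j,w_j)$, $1\leq j\leq s$, with $|z_j-t^j|<1$ and $|w_j-a_j|<1/t$. Let $Q$ be the set made of these points and their conjugates. Configurations of conjugate pairs are Zariski dense among all configurations. So we may, and do, choose $Q$ in such a way that
\begin{equation}
\label{eqalg}
\#(Q\cap C)\leq c_1(X_t)C-1\quad\text{for every irreducible rational curve }C\subset X_t .
\end{equation}

The surfaces $X$ and $X_t$ are joined by a family of real del Pezzo surfaces. The K\"ahler cone is constant along this family, so $\omega$ extends to a family of anti-invariant K\"ahler forms in a constant class. By the equivariant version of Moser's theorem, $(X,\omega,c_X)$ is thus isomorphic to $X_t$ with some anti-invariant K\"ahler form.

By the Hodge index theorem, only finitely many classes have given values of $d^2$ and $c_1d$. Consequently, the degrees of the class $d$ over the $z$-line and over the $w$-line are bounded by an integer $B$ which does not depend on $t$.

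\subsection{Discs with boundary near the real locus}

The next inequality requires nothing of the curves inside $W$. It will therefore survive all our modifications of the complex structure.

\begin{prop}
\label{propfloor}
The following holds for $t$ large enough. Let $f:S^2\to X_t$ be a continuous map, holomorphic on $f^{-1}(X_t\setminus W)$, such that $z\circ f$ and $w\circ f$ have degree at most $B$. Let $T\subset S^2$ be a closed disc with $f(\partial T)\subset W$, and let $b$ be the winding number of $w\circ f$ along $\partial T$. Then
$$\mas(T)-2\,\#(Q\cap f(T))\geq2|b| .$$
\end{prop}

{\bf Proof:}

We write $z,w$ for $z\circ f,w\circ f$. Each of these functions is holomorphic and locally non-constant where its modulus is outside $[\frac12,2]$. So it takes each such value at most $B$ times. Below, $\epsilon=\epsilon(t)\geq t^{-1/4}$ tends to $0$ as $t\to\infty$. Neither $\epsilon$ nor the constants in $O(\epsilon)$ depend on $f$.

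{\it Cutting the disc.} By the Riemann--Hurwitz formula for planar surfaces, $z$ has at most $2B$ critical points with $|z|>3$. At most $3B$ points satisfy $w\in\{0,3,\infty\}$. So for $0\leq j\leq s$, the annulus $\{t^{j+1/4}<|z|<t^{j+3/4}\}$ contains a concentric annulus above which there is none of these points, and whose modulus tends to infinity with $t$. Let $\{|z|=\rho_j\}$ be its central circle. By the Schwarz--Pick lemma for $\C P^1\setminus\{0,3,\infty\}$, the function $w$ maps each component of the preimage of this circle into a spherical disc of radius $\epsilon$. We call these the {\it small discs}. We proceed in the same way in $\{|z|<1\}$.

The $2s+2$ circles divide the $z$-line into annuli and two extreme discs. The points of $Q$ lie above the $2s$ non-central annuli, one above each. The preimages of the circles, of which there are at most $(2s+2)B$ components, cut $T$ into {\it blocks}. The blocks form a tree, rooted at the block $S_0$ which contains $\partial T$. A block is called {\it extreme} if it lies above an extreme disc.

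{\it Weights.} Choose general values $w',w''$ outside the small discs, with $|w'|>2$ and $|w''|<\frac12$. Consider the meromorphic form
$$\Omega=\frac{dz\wedge dw}{z(w-w')(w-w'')}.$$
It has no zero or pole on $W$, and its phase along $L$ is homotopically trivial. Let $\wt(S)$ be the intersection number of a block $S$ with the divisor $-{\rm div}\,\Omega$ of $X_t$. Then
$$\mas(T)=2\sum_S\wt(S).$$

If $S$ is not extreme, $\wt(S)$ is the number of points of $S$ where $w=w'$ plus the number where $w=w''$, counted with multiplicities. For $S_0$ these two numbers differ by $|b|$, so $\wt(S_0)\geq|b|$. For the other non-extreme blocks they are equal, so the weight is even and non-negative.

Let $S$ be an extreme block, say above $\{|z|\geq\rho_s\}$, the other case being conjugate. Putting $\zeta=t^{-s-1}z$, we view it as a curve in $Y$. Each of its boundary circles lies in the product of $\{|\zeta|\leq\epsilon\}$ with a small disc, where we cap it off. Then $\wt(S)$ is the degree of $-K_Y-F$ on the resulting closed surface. The images of the caps under $\psi$ lie in at most $B$ balls of radius $O(\epsilon)$. So $\wt(S)$ is the intersection number of $\psi(S)$ with any hyperplane which avoids these balls, and it is non-negative.

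{\it Blocks of weight zero.} Call {\it marked values} the $2s$ distinct numbers $a_j$ and $1/\bar a_j$. We claim the following. Let $S\neq S_0$ have weight zero, and suppose that $w$ is within $O(\epsilon)$ of a marked value $a$ at some point of $S$, this point being on the boundary if $S$ is extreme. Then $S$ is not extreme, $w$ is within $O(\epsilon)$ of $a$ on all of $S$, and $S$ has a child in the tree.

Suppose first that $S$ is extreme, say above $\{|z|\geq\rho_s\}$. For a suitable constant $C$, every point at distance at least $C\epsilon$ from the above balls lies on a hyperplane which avoids them. Such a point is not in $\psi(S)$, since the weight is zero. The connected set $\psi(S)$ thus has diameter $O(\epsilon)$. Our condition on $a_j$ excludes only finitely many values, and we may assume it to hold for $1/\bar a_j$ as well. So $(0,a)$ is isolated in its fiber of $\psi$, and for $t$ large $S$ stays in a small neighborhood of this point. This is absurd, since $S$ projects onto $\{|z|\geq\rho_s\}$.

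Hence $S$ is not extreme. After capping off its boundary in the small discs, $w$ has degree zero on it. By positivity, the values of $w$ on $S$ whose modulus is outside $[\frac12,2]$ all lie in the small discs. Since $S$ is connected, $w$ stays within $O(\epsilon)$ of $a$. In particular $f(S)$ avoids $W$, so $z$ maps $S$ holomorphically onto an annulus. Thus $S$ has at least two boundary circles, which proves the claim.

{\it Counting.} For each point of $Q\cap f(T)$, choose a block whose image contains it. If this block has positive weight, we charge the point to it. Otherwise we apply the claim repeatedly, passing each time to a child. After a bounded number of steps we reach a block of positive weight, and we charge the point to that block. On the circle which separates that block from its parent, $w$ is within $O(\epsilon)$ of the marked value of the point.

A block therefore receives at most one charge of the second kind. It also receives at most one charge of the first kind, and in that case it is not extreme, so its weight is at least two. The root receives no charge. It follows that
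$$\sum_S\wt(S)\geq|b|+\#(Q\cap f(T)).\qquad\square$$

We fix such a $t$ and write $X=X_t$ from now on.

\section{Proof of Theorem \ref{theomain}}
\label{sectproof}

\subsection{A metric on the torus}

Recall the periodic Sturm--Liouville theory \cite{MW}. The normal Jacobi operator of a closed geodesic on an oriented surface has eigenvalues
$$\lambda_0<\lambda_1\leq\lambda_2<\lambda_3\leq\lambda_4<\cdots,$$
and the Morse index is the number of negative ones. The eigenfunctions of $\lambda_0$ do not vanish, and those of $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j$ zeros.

\begin{lemma}
\label{lemmaiterate}
Let $\eta$ be a closed geodesic on an oriented surface, $j\geq0$ and $k\geq1$. If $\ind(\eta)\leq2j$, then $\ind(\eta^k)\leq2jk$. If $\ind(\eta)<2j$, then $\ind(\eta^k)<2jk$.
\end{lemma}

{\bf Proof:}

Pulling back eigenfunctions and counting their zeros shows that $\lambda_{2jk}(\eta^k)=\lambda_{2j}(\eta)$ and, for $j>0$, that $\lambda_{2jk-1}(\eta^k)=\lambda_{2j-1}(\eta)$. The two hypotheses mean respectively that $\lambda_{2j}(\eta)\geq0$ and that $\lambda_{2j-1}(\eta)\geq0$. $\square$\\

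We use the coordinates $\theta=\arg z$ and $\varphi=\arg w$ on $L$, and write $b(\gamma)$ for the winding number of $\varphi$ along a loop $\gamma$. Fix an irrational number $\nu>r$ and put
$$g_0=d\varphi^2+h(\varphi)^2d\theta^2,\qquad h(\varphi)=\frac{\nu}{\sqrt3}\,(2+\cos\varphi).$$

\begin{lemma}
\label{lemmametric}
Let $\Lambda>0$. There are metrics $g$, arbitrarily close to $g_0$, whose closed geodesics are non-degenerate and which have simple closed geodesics $\Gamma_1,\Gamma_2$, close to $\{\varphi=0\}$ and $\{\varphi=\pi\}$, with the following properties. Let $\gamma$ be a closed geodesic of length at most $\Lambda$.

1) The class of $\gamma$ in $H_1(L;\Z)$ is non-zero, and $\dot\gamma$ has winding number zero in the frame $(\partial_\theta,\partial_\varphi)$.

2) If $\gamma$ covers $\Gamma_1$, then $\ind(\gamma)>r$.

3) If $\gamma$ covers neither $\Gamma_1$ nor $\Gamma_2$, let $i_1(\gamma)$ and $i_2(\gamma)$ be the numbers of times it crosses them. Then either $i_2(\gamma)=0$ and $i_1(\gamma)\leq\ind(\gamma)+1$, or $i_1(\gamma)=i_2(\gamma)=|b(\gamma)|$.
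\end{lemma}

{\bf Proof:}

We first check the three properties for $g_0$. Along a unit speed geodesic, Clairaut's integral $\kappa=h^2\dot\theta$ is constant. If $\kappa\neq0$ then $\dot\theta$ never vanishes, and if $\kappa=0$ then $\dot\varphi$ never vanishes. This gives 1).

Along $\Gamma_1=\{\varphi=0\}$, the Jacobi equation is $d^2y/d\theta^2+\nu^2y=0$. So $\Gamma_1^k$ is non-degenerate, of index $2\lfloor k\nu\rfloor+1>r$. The iterates of $\Gamma_2=\{\varphi=\pi\}$ are non-degenerate too, because the curvature is negative there.

Any other closed geodesic satisfies $|\kappa|<h(\pi)$ or $h(\pi)<|\kappa|<h(0)$. In the first case $\varphi$ is strictly monotone, and $i_1=i_2=|b|$. In the second case $\gamma$ avoids $\Gamma_2$ and oscillates around $\Gamma_1$, so that $\dot\varphi$ has exactly $i_1$ zeros. The normal component of the Killing field $\partial_\theta$ is $\pm h\dot\varphi$. It is a periodic Jacobi field, that is an eigenfunction for the eigenvalue $0$, with $i_1$ zeros. Hence at least $i_1-1$ eigenvalues are negative.

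The metrics whose closed geodesics are all non-degenerate are dense \cite{Ano}. Take a sequence of them converging to $g_0$. The geodesics $\Gamma_1,\Gamma_2$ persist, and any sequence of closed geodesics of length at most $\Lambda$ has a subsequence converging to a closed geodesic of $g_0$. If the limit covers $\Gamma_1$ or $\Gamma_2$, so do almost all the terms, by non-degeneracy. Otherwise the crossings are transversal and their numbers are eventually constant. In all cases the index of the terms is eventually at least that of the limit. The three properties therefore hold for almost all metrics of the sequence. $\square$

\subsection{The blown-up manifold and its two necks}
\label{subsectnecks}

Choose $\delta>0$ and an equivariant symplectic embedding of the cotangent disc bundle of radius $3\delta$ for $g_0$ onto a neighborhood $U'$ of $L$ in the interior of $W$. Apply Lemma \ref{lemmametric} with $\Lambda>|\omega(d)|/\delta$. Let $U\subset U'$ be the disc bundle of radius $\delta$ for $g$, and put $D_i=Z_{\Gamma_i}\cap U$ for $i=1,2$.

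Pick $r+1$ distinct points $x_0,x_1,\dots,x_r$ on $\Gamma_1$. Our configuration is
$$x=\{x_1,\dots,x_r\}\cup Q,$$
the point $x_0$ being auxiliary. Fermi coordinates along $\Gamma_1$ provide small disjoint real symplectic balls in $U\setminus D_2$, centered at $x_0,\dots,x_r$, in which $D_1$ is a complex line. Let $\tX$ be the real symplectic blow-up of these balls, and $E_0,\dots,E_r$ its exceptional spheres. Let $\pi:\tX\to X$ be an equivariant map which collapses $E_i$ to $x_i$, is a diffeomorphism elsewhere, and is the identity away from the balls. We put
$$\tU=\pi^{-1}(U),\qquad\tL=\R\tX,\qquad\tilde d=d-E_1-\dots-E_r .$$
Thus $c_1(\tX)\tilde d=2s+1$. Let $\tD_1$ be the proper transform of $D_1$, with real locus $\tG_1$, and let $\tD=\tD_1\cup D_2$.

In $H_1(\tL;\Z/2\Z)$ we have $[\tG_1]+[\Gamma_2]=\sum_{i=0}^r[\R E_i]$, and this class is dual to $w_1(\tL)$. Hence
\begin{equation}
\label{eqw1}
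\text{\it every one-sided loop of $\tL$ has odd intersection with $\tG_1\cup\Gamma_2$.}
\end{equation}
Moreover $\Gamma_2$ is two-sided, and so is $\tG_1$ because $r+1$ is even. This is the reason for blowing up $x_0$.

The surface $\tL$ has Euler characteristic $-r-1$. The simple closed curves $\tG_1$, $\Gamma_2$, $\R E_i$ have distinct non-zero classes modulo two. Any two of them meet at most once, transversally, and there is no triple point. So there is a hyperbolic metric $\tilde g$ on $\tL$ for which they are all geodesics.

We apply Lemma \ref{lemmastraight} to $\tD_1$, $D_2$ and the $E_i$. The resulting deformation of the $E_i$ extends to an equivariant Hamiltonian isotopy supported in the interior of $\tU$, and we pull everything back by this isotopy. The spheres $E_i$ are then unchanged, and $\tD$ has only been isotoped away from $\partial U$. In a neighborhood $V\subset\tU$ of $\tL$, identified with a disc bundle of $T^*\tL$, all these surfaces are now the cylinders over their real loci. Outside $V$ they are pairwise disjoint.

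We can therefore choose a real tame structure on $\tX$ such that:
\begin{itemize}
\item it is the complex structure of $X$ outside $U'$;
\item it is cylindrical, modelled on the end of $J_g$, on a thin collar of $\partial U$;
\item it is a dilate of $J_{\tilde g}$ on $V$, cylindrical near $\partial V$;
\item the surfaces $\tD$ and $E_i$ are pseudo-holomorphic.
\end{itemize}
The {\it outer neck} will be inserted along $\partial U$, and the {\it inner neck} along $\partial V$. Perturbations will be made in the open set $O$ obtained from the interior of $\pi^{-1}(U')$ by removing the collar, $V$, $\tD$ and the $E_i$. These operations preserve the four properties.

A simple curve which does not meet $O$ is a rational curve of $X$ avoiding the interior of $U'$, or a sphere $E_i$, or a half of $E_i$. Indeed, a curve without positive ends cannot stay in a neck or in $V$. And a curve which contains an open subset of $\tD$ follows it up to $\partial U$ by unique continuation, and then enters $O$. The three exceptions satisfy (\ref{eqindex}): the first by (\ref{eqalg}), the second because $\mu=2$, and the third because $\mu=l=1$ and $\ind=0$. So for a generic perturbation, (\ref{eqindex}) holds for {\it all} simple curves.

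We now define a sequence $J_n$ in three steps.
\begin{enumerate}
\item Once and for all, perturb the structure outside $U$ so that (\ref{eqindex}) holds in $X\setminus L$.
\item Insert an outer neck of length $n$, and perturb so that (\ref{eqindex}) holds in $\tX\setminus\tL$.
\item Insert an inner neck of length at least $n$, and perturb generically once more. The neck is taken so long, and this perturbation so small, that Proposition \ref{propinner} below applies.
\end{enumerate}
The perturbations in the last two steps tend to zero as $n\to\infty$.

For $J_n$, a simple sphere $C$ contains at most $c_1(\tX)C-1$ points of $Q$, and in particular $c_1(\tX)C\geq1$. As $c_1(\tX)\tilde d=\#Q+1$, every genus zero stable map of class $\tilde d$ through $Q$ is a simple sphere. By genericity these spheres are regular, hence immersed \cite[\S 1]{W1}. We denote their finite set by ${\cal M}_n$. Each of them avoids $E_0$ and meets each of $E_1,\dots,E_r$ transversally at one point. By genericity again, we may assume that no two of them meet on these spheres.

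For a real element of ${\cal M}_n$, the points mapped to the $E_i$ are fixed by the involution of the source. This involution is thus the reflection in an equator, which contains these points.

\subsection{The inner neck}

\begin{prop}
\label{propinner}
Fix $n$. If the inner neck is long enough and the last perturbation small enough, then for every real $f\in{\cal M}_n$ there are disjoint annuli $A_0,\dots,A_m\subset f^{-1}(V)$ such that:

1) their union contains $f^{-1}(\tL)$, and each of them meets $f^{-1}(\tD)$;

2) $A_0\cap f^{-1}(\tL)$ is the equator.
\end{prop}

{\bf Proof:}

Take a sequence of such curves for which the length of the inner neck tends to infinity and the perturbation to zero. It suffices to prove the conclusion for a subsequence, so we assume that the sequence converges to a building. The annuli will be the inner pieces.

{\it The inner pieces are annuli.} Let $M$ be the number of top components, $I$ the number of inner pieces and $P$ the total number of ends of top components. Closed geodesics of $\tilde g$ have index zero. By (\ref{eqindex}) and (\ref{eqcover}), a top component $u$ with $l(u)$ ends thus satisfies $\mu(u)\geq2-l(u)$, even if it is a multiple cover. On the other hand $\sum_u\mu(u)\leq2c_1(\tX)\tilde d-2\#Q=2$.

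Since the genus is zero, $P\leq M+I-1$. Since no closed geodesic is contractible, every inner piece has at least two boundary circles, and $P\geq2I$. Therefore
$$2\geq\sum_u\mu(u)\geq2M-P\geq2+(P-2I)\geq2 .$$
All these inequalities are equalities. So $\mu(u)=2-l(u)$ for every $u$, and every inner piece is an annulus. A free homotopy class contains only one closed geodesic, so the two ends of this annulus correspond to a geodesic $\gamma$ and to its reverse.

{\it Their geodesics are one-sided.} The parity of $\mu(u)=2-l(u)$ is that of the number of one-sided ends of $u$. Hence $u$ has an even number of two-sided ends, and the same is true of each inner piece. The two-sided ends thus form a subgraph of a finite tree in which all valences are even. Such a subgraph has no edge.

{\it They meet $\tD$.} Let $A$ be an inner piece and $\gamma$ its geodesic. Being one-sided, $\gamma$ covers neither $\tG_1$ nor $\Gamma_2$, so that $f(\partial A)$ avoids $\tD$. The cylinder $Z_\gamma$ meets $\tD$ transversally at the crossings of $\gamma$ with $\tG_1\cup\Gamma_2$, and nowhere else. By (\ref{eqw1}), the number of these crossings is odd.

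Gluing $f|_A$ to $Z_\gamma$ along their boundaries gives a map from a torus to $T^*\tL$. This space is aspherical and the abelian subgroups of its fundamental group are cyclic. So the map factors up to homotopy through a circle, and its intersection number with $\tD$ vanishes modulo two. Hence $f|_A$ has odd intersection with $\tD$, which proves 1).

{\it The real annulus.} Let $A_0$ be the inner piece which contains the equator. No closed geodesic is contractible, and every non-constant curve below the top level has a positive end. The limit of $A_0$ is therefore a chain of cylinders without nodes. Exactly one of them, say $v$, has two positive ends, and the other ones lie in the symplectization.

As the equator is mapped to $\tL$, the cylinder $v$ lies in $T^*\tL$. It is real, with a circle of fixed points, and the involution exchanges its ends because no Reeb orbit is invariant. Hyperbolic geodesics minimize length in their free homotopy classes, so Lemma \ref{lemmalength} applies to $v$. The convergence to $v$ is $C^1$ on compact sets, and the rest of $A_0$ is mapped to the neck. This proves 2). $\square$

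\subsection{The outer neck}

\begin{prop}
\label{propouter}
For $n$ large enough, every real element of ${\cal M}_n$ has even parity.
\end{prop}

Let $f_n\in{\cal M}_n$ be real, for infinitely many $n$. It suffices to show that a subsequence has even parity. We pass to a convergent subsequence and write $f=f_n$, with $n$ large. Top components and inner pieces now refer to the {\it outer} neck. The top components lie in $X\setminus L$, and their total symplectic area is $\omega(d)-\delta\sum\ell(\gamma)$, the sum being taken over all their ends. This area is positive, so Lemma \ref{lemmametric} applies to all the asymptotic geodesics.

Let $P_0$ be the inner piece which contains the equator. Its complement is a union of discs, which come in conjugate pairs. Let $T_1,\dots,T_m$ be the discs which lie in the upper hemisphere, and $\gamma_1,\dots,\gamma_m$ the geodesics which correspond to their boundaries.

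Choose one preimage of each point of $Q$, in a way which is invariant under conjugation. Let $s_j$ be the number of these preimages in $T_j$, and put $\mu_j=\mas(T_j)-2s_j$. Here Maslov indices are computed for $\pi\circ f$ in $(X,L)$. The piece $P_0$ has Maslov index zero, conjugate discs have equal indices, and $\sum s_j=s$. Hence
\begin{equation}
\label{eqsum}
\sum_{j=1}^m\mu_j=c_1(X)d-2s=r+1 .
\end{equation}
Moreover, Proposition \ref{propfloor} applies to $\pi\circ f$ and gives
\begin{equation}
\label{eqb}
\mu_j\geq2|b(\gamma_j)| .
\end{equation}

\begin{lemma}
\label{lemmatree}
For every $j$, we have $\mu_j\geq2$ and $\mu_j\geq\ind(\gamma_j)+1$.
\end{lemma}

{\bf Proof:}

The top level of the building and the inner pieces form a tree, which we root at $P_0$. For a top component $u$, let $\sigma(u)$ be the sum of $\mu$ over $u$ and all the top components which descend from it. We prove by induction from the leaves that $\sigma(u)\geq2$, and that $\sigma(u)>\ind(\gamma)$ if $u$ is joined to its parent by an end asymptotic to $\gamma$. This implies the lemma, because $\mu_j\geq\sigma(u)$ for the component $u$ adjacent to $\partial T_j$.

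Let $u$ be a cover of degree $k$ of a simple curve $v$, and let $l'$ and $l$ be their numbers of ends. The integer $\mu(v)$ is even, since $L$ is orientable. If $l=0$, then $\sigma(u)\geq k\mu(v)\geq2$ by (\ref{eqindex}) and the induction hypothesis.

Assume that $l\geq1$. Consider the end of $u$ which joins it to its parent, or any of its ends if it is joined by a node. Let $\gamma$ be its geodesic, and $\eta$ that of the end of $v$ below it. Then $\gamma=\eta^{k'}$ with $k'\leq k$. Each of the other $l'-1$ ends leads to an inner piece. No asymptotic geodesic is homologous to zero, so this piece has another boundary circle, which leads to another top component. The induction hypothesis and (\ref{eqcover}) give
$$\sigma(u)\geq k\mu(v)+2(l'-1).$$
We now use (\ref{eqindex}) and Lemma \ref{lemmaiterate}.

If $l=1$, then $\ind(\eta)<\mu(v)$. So $\mu(v)\geq2$ and $\ind(\gamma)<k\mu(v)\leq\sigma(u)$.

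If $l=2$, then $\ind(\eta)\leq\mu(v)$. So $0\leq\ind(\gamma)\leq k\mu(v)\leq\sigma(u)-2$.

If $l\geq3$, then $\mu(v)\geq\ind(\eta)+2-l$ and $l'-1\geq k(l-2)+1$. Therefore
$$\sigma(u)\geq k(\ind(\eta)+l-2)+2\geq k(\ind(\eta)+1)+2\geq\ind(\gamma)+2 .$$
For the last inequality, apply Lemma \ref{lemmaiterate} to whichever of $\ind(\eta)$ and $\ind(\eta)+1$ is even. $\square$

\begin{lemma}
\label{lemmaone}
At most one point of $P_0$ is mapped to $\tD$.
\end{lemma}

{\bf Proof:}

By Lemma \ref{lemmatree} and (\ref{eqsum}), $\ind(\gamma_j)\leq r$ for every $j$. So no $\gamma_j$ covers $\Gamma_1$. If $\gamma_j$ does not cover $\Gamma_2$ either, then Lemma \ref{lemmametric}, together with Lemma \ref{lemmatree} or (\ref{eqb}) according to the case, gives
\begin{equation}
\label{eqcross}
i_1(\gamma_j)+i_2(\gamma_j)\leq\mu_j .
\end{equation}

Let us compute the intersection number of $\pi\circ f|_{P_0}$ with $D_1$. We work in the disc bundle bounded by the level which defines the inner pieces. The covectors over $\Gamma_1$ with non-negative normal component form a solid torus. Its boundary consists of $D_1$ and of an annulus $H$ contained in that level. So the intersection number of $P_0$ with $D_1$ equals, up to sign, that of $\partial P_0$ with $H$.

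The geodesic flow is transversal to the interior of $H$, and an orbit meets $H$ each time it crosses $\Gamma_1$ in the positive direction. The boundary of $P_0$ follows the geodesics $\gamma_j$ and their reverses. The intersection number is thus $\pm\sum_ji_1(\gamma_j)$. It also equals $P_0\cdot\tD_1+r$, since $P_0$ meets each of $E_1,\dots,E_r$ once and avoids $E_0$. By positivity of intersections, we get
$$0\leq P_0\cdot\tD_1=\sum_ji_1(\gamma_j)-r .$$

Suppose that some $\gamma_j$ covers $\Gamma_2$. For each such $j$ we have $i_1(\gamma_j)=0\leq\mu_j-2$. Then (\ref{eqsum}) and (\ref{eqcross}) give $\sum_ji_1(\gamma_j)\leq r-1$, a contradiction. So (\ref{eqcross}) holds for all $j$, and the same computation gives $P_0\cdot D_2=\sum_ji_2(\gamma_j)$. Finally
$$P_0\cdot\tD=\sum_j\big(i_1(\gamma_j)+i_2(\gamma_j)\big)-r\leq\sum_j\mu_j-r=1,$$
and every intersection point counts positively. $\square$\\

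{\bf Proof of Proposition \ref{propouter}:}

Each annulus of Proposition \ref{propinner} is mapped to $V$, so it lies in a single inner piece. Each of them meets $f^{-1}(\tD)$. By Lemma \ref{lemmaone}, $A_0$ is thus the only one contained in $P_0$. Hence $P_0\cap f^{-1}(\tL)$ is the equator, and $P_0$ does not contribute to the parity.

Let $P$ be another inner piece in the upper hemisphere. Its image avoids the exceptional spheres, so $\pi$ identifies its intersections with $\tL$ with the zeros of the map $p\circ\pi\circ f:P\to\R^2$. Here $T^*L$ is trivialized by $(d\theta,d\varphi)$. By the first part of Lemma \ref{lemmametric}, this map has winding number zero on each boundary circle of $P$. So $P$ has even intersection with $\tL$. The rest of the hemisphere does not meet $\tL$. $\square$

\subsection{Blowing down}

{\bf Proof of Theorem \ref{theomain}:}

Fix $n$ as in Proposition \ref{propouter}. The elements of ${\cal M}_n$ are regular immersed spheres, so each of them contributes $+1$ to the Gromov--Witten invariant of $\tilde d$. Replacing a point constraint by a blown-up point of multiplicity one does not change this invariant, and neither does blowing up a point of multiplicity zero \cite{GP}. Hence $\#{\cal M}_n=N_d$.

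A neighborhood of $E_i$ is a spherical shell of $\C^2$ whose inner boundary is collapsed along the Hopf circles. It is a disc bundle over $E_i$, whose fibers come from the complex lines. The curves of ${\cal M}_n$ meet a small such neighborhood in pairwise disjoint discs.

We make these discs coincide with fibers near $E_i$, as in \cite[Lemma 2.3]{Gompf}. Each disc is the graph of a function $\phi$ over a fiber, with $\phi(0)=0$. In coordinates where the symplectic form is standard at this point, we have $1+\det d\phi(0)>0$. Replace $\phi(\xi)$ by $\tau(|\xi|)\phi(\xi)$, where $\tau$ increases from $0$ to $1$ in a very small disc, vanishes near $0$, and satisfies $|\xi|\tau'\leq\epsilon$. The graph remains symplectic for small $\epsilon$. This modification can be made equivariantly, and it keeps the discs disjoint.

Now put the balls back, and extend each fiber by the corresponding complex disc through the center. We obtain $N_d$ distinct immersed symplectic spheres in $(X,\omega)$, of class $d$ and passing through $x$. The real ones come from the real elements of ${\cal M}_n$, and they have even parity, since near the balls they meet $L$ only along their equators.

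All these spheres are pseudo-holomorphic for a single structure $J'\in\R{\cal J}_\omega$. Indeed, take the standard structure near the balls and $J_n$ outside slightly larger balls. In the remaining shells the curves are disjoint embedded symplectic annuli, so the structure extends to a real tame one which preserves their tangent planes.

Once twisted by the points of $x$, the normal bundle of each sphere has degree $-1$. The spheres are therefore regular for $J'$ by automatic transversality \cite{HLS}. Each of them deforms uniquely to a $J$-holomorphic sphere through $x$, for every $J\in\R{\cal J}_\omega$ close to $J'$. The deformed spheres are distinct. By uniqueness, the real ones stay real, with the same parity, and the conjugate pairs stay conjugate pairs.

Take $J$ generic. It has exactly $N_d$ rational curves of class $d$ through $x$, so we have found them all. They are nodal, and the real ones have even mass. $\square$

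\begin{rem}
The del Pezzo hypothesis serves to obtain the model of \S \ref{subsectmodel} and the inequality (\ref{eqb}). The proof of this inequality rests on the fact that $-K_Y-F$ is nef and big, which fails when more than three pairs of points are blown up. The topology of the torus enters through Lemma \ref{lemmametric}. In particular, the first part of this lemma is what forces the non-real inner pieces to meet the real locus an even number of times.
\end{rem}

\end{document}
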